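\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lat}{\mathbb{L}}
\newcommand{\free}{\mathbf{f}_0}
\newcommand{\FSC}{\mathsf{FSC}}
\newcommand{\taux}{\tau_{\mathrm{re}}}
\newcommand{\tauy}{\tau_{\mathrm{im}}}
\newcommand{\giv}{\,|\,}
\DeclareMathOperator{\pf}{Pf}

\begin{document}

\title{A short proof of the asymptotics of dimers on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B20}

\begin{abstract}
Kenyon, Sun, and Wilson found the constant-order term in the free energy of the
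dimer model on a large toric quotient of a periodic planar graph. We give a
short proof of their theorem. From the logarithm of the characteristic
polynomial we subtract one Green's function for each node. The Green's
functions can be summed exactly, and they produce the whole finite-size
correction. What remains has Fourier coefficients of cubic decay, and it
produces the bulk term. The argument also bounds the error by the inverse side
length of the torus, uniformly in the boundary phases.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The dimer model is among the few lattice models whose finite-size behavior can
be computed exactly. A \emph{dimer cover} of a finite graph with positive edge
weights is a perfect matching, and its weight is the product of the weights of
its edges. The \emph{partition function} $Z$ is the total weight of all dimer
covers. On a large torus $\log Z$ is proportional to the area, up to a bounded
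term called the \emph{finite-size correction}.

\subsection{Dimer partition functions on tori}

For the square lattice the leading term is due to Kasteleyn \cite{Kas} and to
Temperley and Fisher \cite{TF}. Ferdinand \cite{Fer} expressed the correction
in theta functions, and the expansion is now known to all orders
\cite{IIH,BEPb}. Boutillier and de Tili\`ere \cite{BdT} treated rectilinear
tori in the honeycomb lattice.

Kenyon, Sun, and Wilson \cite{KSW} proved that the correction is universal: on
a general critical lattice, and for skew as well as rectilinear tori, it
depends only on a conformal shape and a pair of phases. Theirs is the only
proof we know of in this generality, and later work such as \cite{Cim} uses
the result as an input. Our purpose is to prove it more simply.

\subsection{Characteristic polynomial and nodes}

Let $\lat$ be a connected $\Z^2$-periodic planar graph with positive periodic
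edge weights. We assume that the \emph{fundamental domain} $\lat/\Z^2$ is
finite, with an even number $k$ of vertices. An integer matrix
\[
E=\begin{pmatrix}u&v\\x&y\end{pmatrix},\qquad N\equiv\det E>0,
\]
defines the toric graph $\lat_E\equiv\lat/(\Z^2E)$, with partition function
$Z_E$. As in \cite{KSW} we consider the limit
\begin{equation}\label{e:limit}
n\equiv\sqrt N\to\infty,\qquad \|(u,v)\|\asymp\|(x,y)\|\asymp n.
\end{equation}
In this limit $\|E^{-1}\|=\|E\|/N\asymp 1/n$.

We identify the unit torus $\T^2\equiv\{|z|=|w|=1\}$ with $\R^2/\Z^2$ by
writing $(z,w)=(e^{2\pi ir},e^{2\pi is})$ and $\theta\equiv(r,s)^t$. Let
$P(z,w)$ be the \emph{characteristic polynomial} of $\lat$, defined in
\S\ref{ss:kast}. If the fundamental domain is bipartite then $P=|Q|^2$ on
$\T^2$ for a real Laurent polynomial $Q$. The bulk free energy is
\[
\free\equiv\tfrac12\int_{\T^2}\log P(\theta)\,d\theta .
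\]

A smooth function $F:\T^2\to\CC$ has a \emph{positive node} at $\theta_0$,
with \emph{Hessian} $H$, if
\[
F(\theta_0+\theta)=4\pi^2\,\theta^tH\theta+O(|\theta|^3),\qquad
H=\begin{pmatrix}A_z&B\\B&A_w\end{pmatrix}\text{ real positive-definite}.
\]
The node is \emph{real} if it lies at one of the points $(z,w)=(\pm1,\pm1)$.
Put $\tau[H]\equiv(-B+i\sqrt{\det H})/A_w$. This is the unique point
$\tau=\taux+i\tauy$ of the upper half-plane $\HH$ for which $\theta^tH\theta$
is proportional to $|s-\tau r|^2$. Put also
\[
\gamma^E(\tau)\equiv\frac{x+y\tau}{u+v\tau}.
\]
If $(r',s')^t=E\theta$ then $s'-\gamma^E(\tau)r'=N(s-\tau r)/(u+v\tau)$, so
that $\gamma^E(\tau[H])=\tau[(E^t)^{-1}HE^{-1}]$.

\subsection{Statement of results}

The corrections are built from the function
\begin{equation}\label{e:Xi}
\Xi(-e^{2\pi i\phi},-e^{2\pi i\psi}\giv\tau)\equiv
\bigg|\frac{\vartheta(\phi\tau-\psi\giv\tau)\,e^{\pi i\tau\phi^2}}{\eta(\tau)}\bigg|
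\qquad(\phi,\psi\in\R,\ \tau\in\HH),
\end{equation}
where $\vartheta(\nu\giv\tau)\equiv\sum_{j\in\Z}e^{\pi i\tau j^2+2\pi ij\nu}$
and $\eta(\tau)\equiv e^{\pi i\tau/12}\prod_{j\ge1}(1-e^{2\pi ij\tau})$. We
also need the quadratic form
\[
g_\tau(m)\equiv|m_1+m_2\tau|^2/\tauy .
\]

\subsubsection{Correction to the double product}

For a function $F$ on $\T^2$ and $(\zeta,\xi)\in\T^2$, let
\[
F_E(\zeta,\xi)\equiv\prod_{z^uw^v=\zeta,\ z^xw^y=\xi}F(z,w).
\]

\begin{Thm}\label{t:product}
Let $F:\T^2\to\CC$ be a smooth function whose only zeroes are positive nodes
$(z_j,w_j)$, $1\le j\le\ell$, with Hessians $H_j$; we allow $\ell=0$. There is
a constant $C=C(F)$ such that for every $E$ and every $(\zeta,\xi)\in\T^2$,
\[
|F_E(\zeta,\xi)|=\exp\Big\{N\int_{\T^2}\log|F|\,d\theta+\varepsilon\Big\}
\prod_{j=1}^\ell
\Xi\Big(\frac{\zeta}{z_j^uw_j^v},\frac{\xi}{z_j^xw_j^y}\,\Big|\,
\gamma^E(\tau[H_j])\Big)^2
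\]
with $|\varepsilon|\le CN\|E^{-1}\|^3$. In particular $\varepsilon=O(1/n)$ in
the limit \eqref{e:limit}.
\end{Thm}

This contains \cite[Thm.~1]{KSW}. There $F$ is analytic and non-negative, and
the error is $O(n^{-2/5}/\mathbf{r})$, where $\mathbf{r}$ is the distance from
$(\zeta,\xi)$ to the nearest zero of $F_E$.

\subsubsection{Correction to the partition function}

With all sums taken over $z,w\in\{\pm1\}$, define
\begin{align*}
\FSC_1(\tau)&\equiv\tfrac12\textstyle\sum\Xi(z,w\giv\tau),\\
\FSC_2(\zeta,\xi\giv\tau)&\equiv\tfrac12\textstyle\sum\Xi(z\zeta,w\xi\giv\tau)^2,\\
\FSC_3(\zeta,\xi\giv\tau)&\equiv\tfrac12\textstyle\sum
   \Xi(z,w\giv\tau)\,\Xi(z\zeta,w\xi\giv\tau).
\end{align*}
Given a Hessian $H$ and a point $(z_0,w_0)$, the \emph{conformal shape} and
\emph{domain phase} of $\lat_E$ are
\[
\tau_E\equiv\gamma^E(\tau[H]),\qquad
(\zeta_E,\xi_E)\equiv(z_0^uw_0^v,z_0^xw_0^y).
\]
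Finally, let $\Delta\equiv\prod_{z,w=\pm1}\pf K(z,w)$ be the product of the
four Kasteleyn Pfaffians of the fundamental domain (see \S\ref{ss:kast}).

\begin{Thm}\label{t:z}
In each of the following cases, in the limit \eqref{e:limit},
\[
\log Z_E=N\free+\log\FSC+O(1/n).
\]
Zeroes are understood to be zeroes on $\T^2$.
\begin{enumerate}[\upshape a.]
\item If the only zero of $P$ is a real positive node $(z_0,w_0)$ with Hessian
$H$, then $\FSC=\FSC_1(\tau_E)$.

\item If the fundamental domain is bipartite, and the only zeroes of $P$ are
positive nodes $(z_0,w_0)\ne(\bar z_0,\bar w_0)$ with Hessian $H$, then
$\FSC=\FSC_2(\zeta_E,\xi_E\giv\tau_E)$. Moreover, for $\alpha,\beta\in\R$,
\begin{equation}\label{e:gauss}
\FSC_2(e^{\pi i\alpha},e^{\pi i\beta}\giv\tau)
=\frac{\sum_{m\in\Z^2}\exp\{-\frac\pi2 g_\tau(m-(\beta,-\alpha))\}}
{|\eta(\tau)|^2(2\tauy)^{1/2}}.
\end{equation}

\item If the fundamental domain is bipartite, and the only zero of $P$ is a
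real point $(z_0,w_0)$ where $Q$ or $-Q$ has a positive node with Hessian $H$,
then $\FSC=\FSC_2(1,1\giv\tau_E)$.

\item If the only zeroes of $P$ are two real positive nodes $(z_1,w_1)$ and
$(z_2,w_2)$, both with Hessian $H$, then
$\FSC=\FSC_3(\zeta_E,\xi_E\giv\tau_E)$ with
$(z_0,w_0)\equiv(z_1z_2,w_1w_2)$. Moreover
$\FSC_3(1,1\giv\tau)=\FSC_2(1,1\giv\tau)$, and
\begin{equation}\label{e:simplify}
\begin{aligned}
\FSC_3(+1,-1\giv\tau)&=\Xi(-1,-1\giv\tau)\,\Xi(-1,+1\giv\tau)=\Xi(-1,+1\giv2\tau),\\
\FSC_3(-1,+1\giv\tau)&=\Xi(-1,-1\giv\tau)\,\Xi(+1,-1\giv\tau)=\Xi(+1,-1\giv\tfrac\tau2),\\
\FSC_3(-1,-1\giv\tau)&=\Xi(-1,+1\giv\tau)\,\Xi(+1,-1\giv\tau)=\Xi(+1,-1\giv\tfrac{1+\tau}2).
\end{aligned}
\end{equation}

\item If $P$ has no zeroes, then $\FSC=1$ when $\Delta>0$ and $\FSC=2$ when
$\Delta<0$. For a bipartite fundamental domain the first alternative holds.
\end{enumerate}
\end{Thm}

Parts a--d are \cite[Thm.~2a--d]{KSW}, with $O(1/n)$ in place of $o(1)$. In
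the off-critical case e, that theorem asserts $\FSC=1$ for every lattice.
Bleher, Elwood, and Petrovi\'c \cite{BEPa} pointed out that this needs
correcting: for the triangular lattice the constant is $2$. Part e determines
the constant in general.

\subsubsection{Method of proof}

The proof of Theorem~\ref{t:product} in \cite{KSW} uses Simpson's rule to
localize the sum defining $\log F_E$ to a window of width $n^{-4/5}$ around
each node. In the window $F$ is replaced by an auxiliary polynomial, whose
roots in $w$ are then located and expanded. Two further estimates extract the
exponential and infinite-product factors of $\Xi$.

We instead use the answer itself as the comparison function. Let
$G_\tau\equiv\log\Xi(\cdot,\cdot\giv\tau)$, let $\theta_j$ be the $j$-th node,
and write
\begin{equation}\label{e:split}
\log|F(\theta)|=\sum_{j=1}^\ell 2G_{\tau[H_j]}(\theta-\theta_j)+R(\theta).
\end{equation}
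The logarithm of $|F_E|$ is the sum of \eqref{e:split} over a fiber of the map
$\theta\mapsto E\theta$. Summing $G_\tau$ over fibers gives \emph{exactly}
$G_{\gamma^E(\tau)}$, because its Fourier coefficients are homogeneous of
degree $-2$. The Fourier coefficients of $R$ are $O(|m|^{-3})$, so its sum is
$N\int R+O(n^2\cdot n^{-3})$. No limit has to be identified, and nothing
special happens when a fiber passes close to a node.

The ingredients are classical. The function $G_\tau$ is the Green's function
of a flat torus \cite{Fal}, and its Fourier expansion is Kronecker's second
limit formula \cite[Ch.~20]{Lan}. The exact summation is the distribution
relation for Siegel functions \cite{KL}; see also the projection formula of
\cite{dJ}. We include the short proofs. Subtracting a singularity, and reading
a quadrature error from Fourier coefficients, are standard in numerical
analysis; for lattice rules with a point singularity see \cite{Lyn,WM}. In the
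dimer literature, Poisson summation is applied to products of this kind in
\cite{BEPa,GMT}, and Laslier and Lubetzky \cite[\S5]{LL} compare two such
products up to a bounded factor by a cell-by-cell estimate.

To deduce Theorem~\ref{t:z} one must control the signs of four Pfaffians. We
need only the sign of their product, which we reduce to the fundamental domain
by a single polynomial identity.

Section~\ref{s:prelim} collects the background on Pfaffians and on $\Xi$. In
Section~\ref{s:z} we derive Theorem~\ref{t:z} from Theorem~\ref{t:product}.
Section~\ref{s:product} proves Theorem~\ref{t:product}, and depends only on
\S\ref{ss:special} and \S\ref{ss:fiber}. Apart from textbook facts, the only
results we quote are Kasteleyn's Pfaffian method and Jacobi's triple product
identity.

\section{Preliminaries}\label{s:prelim}

\subsection{Kasteleyn matrices}\label{ss:kast}

Since $k$ is even, $\lat$ has a periodic orientation in which every face has
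an odd number of clockwise edges (see e.g.\ \cite[\S3]{CR}). Fix one, and let
$K$ be the resulting skew-symmetric weighted adjacency matrix. Choose
representatives $p_1,\dots,p_k$ for the vertices of $\lat/\Z^2$. Their
translates by a set of coset representatives of $\Z^2/(\Z^2E)$ represent the
vertices of $\lat_E$, and index the matrix
\[
K_E(\zeta,\xi)_{p,p'}\equiv\sum_{a,b\in\Z}K_{p,\,p'+(a,b)E}\;\zeta^a\xi^b .
\]
This is the action of $K$ on functions that are multiplied by $\zeta$ and
$\xi$ under translation by $(u,v)$ and $(x,y)$. It satisfies
$K_E(\zeta,\xi)^t=-K_E(1/\zeta,1/\xi)$, so it is skew-symmetric for
$\zeta,\xi=\pm1$. When $E$ is the identity we write $K(z,w)$, and we set
$P(z,w)\equiv\det K(z,w)$. Splitting the above space of functions into joint
eigenspaces of the translations by $\Z^2$ gives
\begin{equation}\label{e:det}
\det K_E(\zeta,\xi)=P_E(\zeta,\xi).
\end{equation}

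On $\T^2$ we have $P(z,w)=P(\bar z,\bar w)$, so $P$ is real there. In every
case of Theorem~\ref{t:z} it has at most two zeroes, hence has constant sign
on their connected complement. That complement contains a real point, where
$P=(\pf K)^2$. Thus $P\ge0$ on $\T^2$.

If the fundamental domain is bipartite, $Q(z,w)$ denotes the determinant of
the block of $K(z,w)$ with black rows and white columns. (The block is square,
as $P$ is not identically zero.) Then $P(z,w)=Q(z,w)Q(1/z,1/w)$. At the four
real points $\pf K=\pm Q$ with a common sign, so
\begin{equation}\label{e:DeltaQ}
\Delta=\prod_{z,w=\pm1}Q(z,w).
\end{equation}

\subsection{Pfaffian formula on the torus}

We use the formula of Kasteleyn \cite{Kas,GL,Tes} in the version of
\cite[eqs.~(1) and (2)]{CR}. Fix a dimer cover $\mathfrak m_0$ of $\lat_E$.
For $c\in(\Z/2\Z)^2$ let $Z^c\ge0$ be the total weight of the covers whose
symmetric difference with $\mathfrak m_0$ has homology class $c$ modulo $2$,
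so that $Z_E=\sum_cZ^c$.

\begin{ppn}[Pfaffian formula]\label{p:kast}
For $\zeta,\xi=\pm1$,
\[
\pf K_E(\zeta,\xi)=\epsilon(\zeta,\xi)\sum_c(-1)^{q(c)}Z^c,
\]
where $\epsilon(\zeta,\xi)$ is the sign of the term of $\mathfrak m_0$ in the
Pfaffian. As $(\zeta,\xi)$ varies, $q$ runs once through the four forms
$c_1c_2+ac_1+bc_2$, with $a,b\in\Z/2\Z$.
\end{ppn}

The four sums over $c$ are $-(Z_E-2Z^0)$ and $Z_E-2Z^c$ for $c\ne0$. The sign
$\epsilon(\zeta,\xi)$ is a monomial in $\zeta,\xi$ up to a constant sign, so
its four values have product $1$. Hence the four Pfaffians are, in some order,
\begin{equation}\label{e:four}
\sigma_c\,(Z_E-2Z^c),\qquad\text{with signs $\sigma_c$ satisfying }
\textstyle\prod_c\sigma_c=-1 .
\end{equation}
This remains true, with all $Z^c=0$, if $\lat_E$ has no dimer cover.

\subsection{Special functions}\label{ss:special}

Completing the square in \eqref{e:Xi} gives
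\begin{equation}\label{e:series}
|\eta(\tau)|\;\Xi(-e^{2\pi i\phi},-e^{2\pi i\psi}\giv\tau)
=\Big|\sum_{j\in\Z}e^{\pi i\tau(j+\phi)^2-2\pi ij\psi}\Big|.
\end{equation}
So $\Xi$ is a well-defined continuous function on $\T^2$, and it is even:
$\Xi(\bar\zeta,\bar\xi\giv\tau)=\Xi(\zeta,\xi\giv\tau)$. Jacobi's triple
product identity states that
\[
\vartheta(\nu\giv\tau)=\prod_{j\ge1}(1-e^{2\pi ij\tau})
(1+e^{2\pi i((j-1/2)\tau+\nu)})(1+e^{2\pi i((j-1/2)\tau-\nu)}).
\]
Taking $(\phi,\psi)=(r-\frac12,s-\frac12)$ in \eqref{e:Xi}, we find that
$G_\tau=\log\Xi$ is given by
\begin{equation}\label{e:G}
\begin{aligned}
G_\tau(\theta)=-\pi\tauy(r^2-r+\tfrac16)
&+\sum_{j\ge0}\log|1-e^{2\pi i((j+r)\tau-s)}|\\
&+\sum_{j\ge1}\log|1-e^{2\pi i((j-r)\tau+s)}|.
\end{aligned}
\end{equation}
For $|r|<1$ the terms other than $j=0$ add up to a smooth function. Therefore
$G_\tau$ is smooth on $\T^2\setminus\{0\}$, and
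\begin{equation}\label{e:local}
G_\tau(\theta)-\log|s-\tau r|\quad\text{extends smoothly across }\theta=0 .
\end{equation}
In particular $\Xi(\zeta,\xi\giv\tau)$ vanishes exactly at
$(\zeta,\xi)=(1,1)$.

For row vectors $m\in\Z^2$ write
$\widehat f(m)\equiv\int_{\T^2}f(\theta)e^{-2\pi im\theta}\,d\theta$.

\begin{lem}[Kronecker]\label{l:kronecker}
We have $\widehat G_\tau(0)=0$, and $\widehat G_\tau(m)=-1/(2\pi g_\tau(m))$
for $m\ne0$.
\end{lem}

\begin{proof}
Take $0<r<1$. Since
$r^2-r+\frac16=\sum_{l\ne0}e^{2\pi ilr}/(2\pi^2l^2)$, the first term of
\eqref{e:G} has the stated coefficients for $m_2=0$, and zero coefficients for
$m_2\ne0$. The two series combine to $\sum_{j\in\Z}f(r+j,s)$, where for
$t\ne0$
\[
f(t,s)\equiv\log|1-e^{2\pi i(s-\taux t)-2\pi\tauy|t|}|
=-\sum_{l\ne0}\frac{e^{2\pi il(s-\taux t)-2\pi\tauy|lt|}}{2|l|}.
\]
The function $f$ is integrable on $\R\times[0,1]$, so we may unfold the sum
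over $j$ and integrate first in $s$. The contribution to $\widehat G_\tau(m)$
is zero if $m_2=0$, and otherwise equals
\[
-\frac1{2|m_2|}\int_\R e^{-2\pi i(m_1+m_2\taux)t-2\pi\tauy|m_2t|}\,dt
=-\frac{\tauy}{2\pi|m_1+m_2\tau|^2}.\qedhere
\]
\end{proof}

\subsection{Sums over fibers}\label{ss:fiber}

The map $\theta\mapsto E\theta$ is an $N$-fold covering of $\T^2$ by itself;
it sends $(z,w)$ to $(z^uw^v,z^xw^y)$. Define
\[
S_Ef(\theta')\equiv\sum_{\theta:\,E\theta=\theta'}f(\theta),
\]
so that $\log|F_E|=S_E\log|F|$. For integrable $f$, the substitution
$\theta'=E\theta$ gives
\begin{equation}\label{e:alias}
\widehat{S_Ef}(m)=N\widehat f(mE).
\end{equation}

\begin{cor}[distribution relation]\label{c:dist}
For every $E$ and every $\tau\in\HH$, we have $S_EG_\tau=G_{\gamma^E(\tau)}$.
\end{cor}

\begin{proof}
Let $\tau'\equiv\gamma^E(\tau)$, whose imaginary part is
$N\tauy/|u+v\tau|^2$. Then
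\[
g_\tau(mE)=|m_1(u+v\tau)+m_2(x+y\tau)|^2/\tauy=Ng_{\tau'}(m).
\]
By \eqref{e:alias} and Lemma~\ref{l:kronecker}, the two sides have the same
Fourier coefficients. Both are continuous maps to $[-\infty,\infty)$, so they
agree everywhere.
\end{proof}

\section{Finite-size correction for the partition function}\label{s:z}

In this section we deduce Theorem~\ref{t:z} from Theorem~\ref{t:product}. In
\S\ref{ss:signs} we express $Z_E$ through the absolute values of the four
Pfaffians. In \S\ref{ss:cases} we insert their asymptotics, and in
\S\ref{ss:closed} we verify \eqref{e:gauss} and \eqref{e:simplify}.

\subsection{Product of the four Pfaffians}\label{ss:signs}

Let $\Delta_E\equiv\prod_{\zeta,\xi=\pm1}\pf K_E(\zeta,\xi)$. Products of this
kind are familiar from Kitaev's invariant for Majorana chains \cite{Kit}. The
positivity argument of Lemma~\ref{l:abs} and the winding argument of
Lemma~\ref{l:wind} are adapted from \cite[\S3]{KSW}.

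\begin{lem}\label{l:abs}
With the sums and the minimum taken over $\zeta,\xi=\pm1$,
\[
Z_E=\begin{cases}
\frac12\sum P_E(\zeta,\xi)^{1/2}&\text{if }\Delta_E\le0,\\[2pt]
\frac12\sum P_E(\zeta,\xi)^{1/2}-\min P_E(\zeta,\xi)^{1/2}&\text{if }\Delta_E>0.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $a_c\equiv Z_E-2Z^c$, so that $Z_E=\frac12\sum_ca_c$. By \eqref{e:det} and
\eqref{e:four}, the $|a_c|$ are the four numbers $P_E(\zeta,\xi)^{1/2}$, and
$\prod_ca_c=-\Delta_E$. For $c\ne c'$ we have
$a_c+a_{c'}=2(Z_E-Z^c-Z^{c'})\ge0$. So there are two possibilities. Either all
$a_c\ge0$, and then $\Delta_E\le0$. Or some $a_c<0$ and the other three are at
least $|a_c|$, and then $\Delta_E>0$.
\end{proof}

\begin{lem}\label{l:Delta}
We have $\Delta_E=\Delta\cdot\prod P(z,w)$, where the product has one factor
for each conjugate pair of non-real points $(z,w)$ with
$z^uw^v,z^xw^y\in\{\pm1\}$.
\end{lem}

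\begin{proof}
The two sides have the same square, by \eqref{e:det} and the symmetry
$P(z,w)=P(\bar z,\bar w)$. This holds with $K$ replaced by any real
skew-symmetric $\Z^2$-invariant matrix whose entries vanish beyond a fixed
large distance. Such matrices form a finite-dimensional vector space, on which
both sides are polynomials. Two polynomials with equal squares agree up to a
global sign.

To find the sign, take the matrix with entries $\pm1$ on the pairs
$p_1p_2,\dots,p_{k-1}p_k$ and their translates, and $0$ elsewhere. Then
$K_E(\zeta,\xi)$ and $K(z,w)$ do not depend on their arguments and have
Pfaffian $\pm1$, so both sides equal $1$.
\end{proof}

\begin{lem}\label{l:wind}
Suppose the fundamental domain is bipartite. Then $\Delta<0$ in case
\textup{b} of Theorem~\ref{t:z}, and $\Delta>0$ in case \textup{e}.
\end{lem}

\begin{proof}
In case b we may assume $z_0\ne\pm1$, exchanging the roles of $z$ and $w$ if
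necessary. For $z=\pm1$ the loop $w\mapsto Q(z,w)$ then avoids $0$; let $W_z$
be its winding number. Since $Q(z,\bar w)=\overline{Q(z,w)}$, the argument of
$Q$ changes by $\pi W_z$ along the upper half-circle. Thus $Q(z,1)Q(z,-1)$ has
sign $(-1)^{W_z}$, and by \eqref{e:DeltaQ} the sign of $\Delta$ is
$(-1)^{W_1-W_{-1}}$.

Up to sign, $W_1-W_{-1}$ is the total index of the zeroes of $Q$ in the
annulus $\{(z,w)\in\T^2:\operatorname{Im}z>0\}$. In case e there are none. In
case b there is exactly one. There the quadratic part $|dQ|^2$ of $P$ is
positive-definite, so $dQ:\R^2\to\CC$ is invertible and the index is $\pm1$.
\end{proof}

\subsection{Calculation of the corrections}\label{ss:cases}

\begin{proof}[Proof of the expansions in Theorem~\ref{t:z}]
In cases a, c, and d the polynomial $P$ has a real zero, so $\Delta=0$. In
case b we have $\Delta<0$ by Lemma~\ref{l:wind}. Since $P\ge0$,
Lemma~\ref{l:Delta} gives $\Delta_E\le0$ in all four cases, and so by
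Lemma~\ref{l:abs}
\begin{equation}\label{e:plus}
Z_E=\tfrac12\sum_{\zeta,\xi=\pm1}P_E(\zeta,\xi)^{1/2}.
\end{equation}
Apply Theorem~\ref{t:product} with $F=P$, except in case c, where we take
$F=\pm Q$ and use $P_E^{1/2}=|F_E|$. Because $\Xi$ is even and
$\zeta,\xi=\pm1$, the factor belonging to a node $(z_j,w_j)$ may be written as
\[
X_j\equiv\Xi(\zeta z_j^uw_j^v,\ \xi z_j^xw_j^y\giv\tau_E),
\]
and conjugate nodes give equal factors. Therefore
\[
P_E(\zeta,\xi)^{1/2}=e^{N\free+O(1/n)}\times
\begin{cases}X_0&\text{in case a,}\\ X_0^2&\text{in cases b and c,}\\
X_1X_2&\text{in case d.}\end{cases}
\]
The terms of \eqref{e:plus} are non-negative, so the multiplicative error
passes to the sum. This proves b. Multiplication by the phases of a real node
only permutes the four points $(\zeta,\xi)$, and reindexing the sum by this
permutation proves a, c, and d.

In case e, Theorem~\ref{t:product} gives
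$P_E(\zeta,\xi)^{1/2}=e^{N\free}(1+O(1/n))$ at all four points. Since $P>0$,
we have $\Delta\ne0$, and $\Delta_E$ has the sign of $\Delta$ by
Lemma~\ref{l:Delta}. The claim follows from Lemmas~\ref{l:abs}
and~\ref{l:wind}.
\end{proof}

\subsection{Closed forms}\label{ss:closed}

\begin{proof}[Proof of \eqref{e:gauss}]
The four terms of $\FSC_2(e^{\pi i\alpha},e^{\pi i\beta}\giv\tau)$ correspond
to $2\phi\in\{\alpha,\alpha+1\}$ and $2\psi\in\{\beta,\beta+1\}$. Expand the
square of \eqref{e:series} as a sum over $(j,j')\in\Z^2$. Averaging over the
two values of $\psi$ removes the terms with $j-j'$ odd. In the remaining terms
put $l\equiv(j-j')/2$ and $t\equiv j+j'+2\phi$. As $\phi$ takes its two values,
$(t,l)$ runs once through $(\alpha+\Z)\times\Z$, and we obtain
\[
|\eta(\tau)|^2\,\FSC_2(e^{\pi i\alpha},e^{\pi i\beta}\giv\tau)
=\sum_{t\in\alpha+\Z}e^{-\pi\tauy t^2/2}
\sum_{l\in\Z}e^{-2\pi\tauy l^2+2\pi il(\taux t-\beta)}.
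\]
By Poisson summation the inner sum equals
\[
(2\tauy)^{-1/2}\sum_{m_1\in\Z}e^{-\pi(m_1-\beta+\taux t)^2/(2\tauy)}.
\]
The total exponent is now $-\frac\pi2g_\tau(m_1-\beta,t)$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{e:simplify}]
The identity $\FSC_3(1,1\giv\tau)=\FSC_2(1,1\giv\tau)$ holds by definition. At
each of the other three real points, two terms of $\FSC_3$ contain the factor
$\Xi(1,1\giv\tau)=0$ and the other two are equal. This gives the first
equality in each line. The second is Corollary~\ref{c:dist} with
$E=\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$, and
$\left(\begin{smallmatrix}2&0\\1&1\end{smallmatrix}\right)$ respectively.
\end{proof}

\section{Finite-size correction for double products}\label{s:product}

It remains to prove Theorem~\ref{t:product}. Let $F$ be as in the theorem, and
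define $R$ away from the nodes by \eqref{e:split}. Implied constants depend
only on $F$.

\begin{lem}\label{l:remainder}
The function $R$ extends continuously to $\T^2$, and
$\widehat R(m)=O(|m|^{-3})$ for $m\ne0$.
\end{lem}

\begin{proof}
Away from the nodes $R$ is smooth, which settles the case $\ell=0$. For
$\ell\ge1$ let $d(\theta)$ be the distance from $\theta$ to the nearest node.

\smallskip\noindent\emph{Behavior near a node.}
Translate the $j$-th node to the origin. Let
$q(\theta)\equiv4\pi^2\theta^tH_j\theta$ and $\rho\equiv(F-q)/q$. By
\eqref{e:local} the difference $\log q-2G_{\tau[H_j]}$ is smooth near $0$, so
that there
\[
R=\log|1+\rho|+(\text{a smooth function}).
\]
For $0\le a\le4$, the derivatives of order $a$ of $F-q$ are
$O(|\theta|^{3-a})$ by Taylor's theorem, and those of $1/q$ are
$O(|\theta|^{-2-a})$ by homogeneity. So those of $\rho$ are
$O(|\theta|^{1-a})$; in particular $\rho\to0$ at the node. The same bounds
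hold for $\log|1+\rho|=\operatorname{Re}\log(1+\rho)$, since each term given
by the chain rule is a bounded factor times a product of one or more
derivatives of $\rho$, of total order $a$. Hence $R$ extends to a Lipschitz
function on $\T^2$ whose fourth derivatives are $O(d^{-3})$.

\smallskip\noindent\emph{Decay of the coefficients.}
Given $m\ne0$, let $h\equiv m^t/(2|m|^2)$ and
$\delta f(\theta)\equiv f(\theta+h)-f(\theta)$. Since $mh=\frac12$, the
operator $\delta$ multiplies the $m$-th Fourier coefficient by $-2$. The
Lipschitz bound gives $\delta^4R=O(|h|)$ everywhere. If $d(\theta)>8|h|$, then
$d\ge d(\theta)/2$ on the segment from $\theta$ to $\theta+4h$, and so
$\delta^4R(\theta)=O(|h|^4d(\theta)^{-3})$. Integrating in polar coordinates
around the nodes,
\[
16\,|\widehat R(m)|\le\int_{\T^2}|\delta^4R|\,d\theta
\lesssim|h|\cdot|h|^2+|h|^4\int_{8|h|}^\infty\frac{t\,dt}{t^3}
\lesssim|h|^3\lesssim|m|^{-3}.\qedhere
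\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
With $R$ so extended, \eqref{e:split} holds on all of $\T^2$, both sides being
$-\infty$ at the nodes. Let $\theta'$ correspond to $(\zeta,\xi)$. Applying
$S_E$ and Corollary~\ref{c:dist} gives the exact identity
\[
\log|F_E(\zeta,\xi)|
=\sum_{j=1}^\ell2G_{\gamma^E(\tau[H_j])}(\theta'-E\theta_j)+S_ER(\theta').
\]
The sum over $j$ is the logarithm of the product in the theorem. By
\eqref{e:alias} and Lemma~\ref{l:remainder}, the continuous function $S_ER$
has an absolutely convergent Fourier series. Since
$|m|\le|mE|\,\|E^{-1}\|$,
\[
|S_ER(\theta')-N\widehat R(0)|\le N\sum_{m\ne0}|\widehat R(mE)|
\lesssim N\|E^{-1}\|^3\sum_{m\ne0}|m|^{-3}\lesssim N\|E^{-1}\|^3 .
\]
Finally $\widehat R(0)=\int_{\T^2}\log|F|\,d\theta$, because each $G_\tau$ has
mean zero by Lemma~\ref{l:kronecker}.
\end{proof}

\end{document}
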